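# On the Complexity of Risk-averse Equilibria in Merit-order Electricity Markets with Uncertain Supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how hard it is to compute the competitive investment equilibrium of an electricity market whose investors are risk averse and cannot trade all their risks. We consider a single-node power system with a merit-order spot market. When supply is firm, we derive an explicit investment rule for investors with different risk measures. The rule takes polynomial time, and the equilibrium is generically unique. When supply is uncertain, we prove a dichotomy. If the investors' common polyhedral risk measure is linear, the equilibrium solves a linear program. For every other strictly monotone one, however mild the risk aversion, computing an equilibrium is PPAD-complete and deciding its uniqueness is coNP-hard. Two scenarios suffice, and the hardness extends to approximate equilibria. We then show that it survives hedging if even one contract is missing, and that it survives when a single investor owns every technology. An example illustrates the mechanism.

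## 1. Introduction

In a liberalized power system, generating capacity is built by firms that expect to recover their investment in the spot market. That market dispatches plants by increasing marginal cost, and each plant earns the difference between the clearing price and its own cost. Firms enter until these margins just pay for the investment. If they are risk neutral, the resulting capacity mix minimizes expected system cost (Boiteux 1960), and one optimization problem predicts the market outcome.

Investors are risk averse, however, and many long-term risks cannot be traded (Newbery 2016). Ehrenmann and Smeers (2011) model this situation as an equilibrium among agents with coherent risk measures. Models of this type are now a standard tool for assessing capacity mechanisms and decarbonization policies (Mays et al. 2019, Dimanchev et al. 2024). With complete risk markets, the equilibrium again solves a convex program (Ralph and Smeers 2015, Philpott et al. 2016).

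Much less is known when risk markets are incomplete. Abada et al. (2017) study existence and multiplicity. Gérard et al. (2018) give a small example with several equilibria, some of which standard solvers miss. Computation relies on complementarity solvers, on decomposition schemes without a general convergence guarantee (Höschle et al. 2018, Mays et al. 2019), or on mixed-integer reformulations (Dimanchev et al. 2024). This literature leaves two questions open. *Can an equilibrium be computed efficiently? When is it unique?* We know of no complexity result for these models.

Hardness results for related problems do not answer these questions. Those for stochastic programming rest on distributions with exponentially many outcomes (Dyer and Stougie 2006, Hanasusanto et al. 2016), whereas our scenarios are listed explicitly. Those for exchange and allocation markets, from Codenotti et al. (2006) to Braverman et al. (2026), rest on budget constraints, which are absent here.

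Our starting point is an idea of Morales and Pineda (2015), who study day-ahead dispatch with a risk-neutral virtual bidder. They write the expected merit-order price as a weighted sum of values of a distribution function, and they close the model with the bidder's zero-profit condition. This yields explicit thresholds. It also shows that a market can satisfy every zero-profit condition without minimizing system cost. We carry the construction over to investment, where each investor is an arbitrager between the cost of a plant and its spot margins. We examine five markets:

1. A risk-neutral market, which is the classical benchmark.
2. A risk-averse market with firm supply. Here the zero-profit conditions are triangular and can be solved one at a time.
3. A risk-averse market with uncertain supply. Here they can express every two-player game.
4. The same market with contracts priced by a virtual bidder. For mean–CVaR investors it is as hard as market 3, unless the contracts span all risks.
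5. A market with one diversified investor, which is also hard.

PPAD is the complexity class for which computing a Nash equilibrium is complete. Its complete problems are widely believed to have no polynomial-time algorithm.

Sections 2–6 treat the five markets in this order, and Section 7 concludes. The longer proofs are in the appendices.

## 2. Risk-neutral or Co-optimized Market (NeuM)

All our markets operate on the following system.

**Definition 1 (Stylized power system).** There is one node, and there are $S$ scenarios with probabilities $P_s>0$. Scenario $s$ consists of a finite set $H_s$ of load blocks of unit duration. Within block $h$, the inelastic load is uniformly distributed on $[d_h,d_h+\sigma]$, where $d_h,\sigma\ge0$, and $F_h$ is its distribution function. For $\sigma=0$ we speak of *point loads*. Curtailed load costs $v$ per unit.

Technology $i\in\{1,\dots,n\}$ has investment cost $I_i>0$, marginal cost $c_i$, and availability $a_{ih}\in[0,1]$ in block $h$. We assume $0\le c_1\le\dots\le c_n<c_{n+1}:=v$. A technology is *firm* if $a_{ih}=1$ for all $h$. All data are rational.

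Let $x\ge0$ be the vector of capacities. A price $p\in[0,v]$ clears the merit order in block $h$ at load $D$ if

$$\sum_{i:\,c_i<p}a_{ih}x_i\le D,\qquad\text{and}\qquad D\le\sum_{i:\,c_i\le p}a_{ih}x_i\ \text{ whenever }p<v. \tag{1}$$

One unit of technology $i$ earns in scenario $s$ the margin

$$\pi_{is}=\sum_{h\in H_s}a_{ih}\,\mathbb E\,(p_h-c_i)^+,$$

where the expectation averages over the load within the block. We write $\pi_i=(\pi_{is})_s$. The next formula is the counterpart of the expected balancing price of Morales and Pineda (2015).

**Proposition 1 (Merit-order margins).** *Let $\sigma>0$ and $K_{jh}=\sum_{i\le j}a_{ih}x_i$. Then*

$$\pi_{is}=\sum_{h\in H_s}a_{ih}\sum_{j=i}^n(c_{j+1}-c_j)\bigl(1-F_h(K_{jh})\bigr). \tag{2}$$

*Proof.* By (1), $D>K_{jh}$ implies $p\ge c_{j+1}$, and $D<K_{jh}$ implies $p\le c_j$. Hence $(p-c_i)^+=\sum_{j\ge i}(c_{j+1}-c_j)\mathbf 1\{D>K_{jh}\}$ for all but finitely many $D$. Average over $D$. ∎

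The investor in technology $i$ values a vector $z$ of scenario payoffs at

$$\rho_i(z)=\min_{q\in Q_i}q\cdot z .$$

The *risk set* $Q_i$ is a polytope of strictly positive probability vectors. It is given either by its rational vertices or by the parameters $\alpha,\beta\in(0,1)$ of the *mean–CVaR* measure, for which

$$Q_i=\Bigl\{q:\ \textstyle\sum_sq_s=1,\ \ (1-\beta)P_s\le q_s\le(1-\beta+\beta/\alpha)P_s\Bigr\}. \tag{3}$$

The investor takes prices as given and maximizes $x_i(\rho_i(\pi_i)-I_i)$ over $x_i\ge 0$.

**Definition 2.** An *equilibrium* consists of capacities and clearing prices such that, for every $i$,

$$\rho_i(\pi_i)\le I_i,\quad\text{with equality if }x_i>0. \tag{4}$$

An *$\varepsilon$-equilibrium* is an equilibrium of a system whose loads and investment costs each differ from the given ones by at most $\varepsilon$.

For $\sigma>0$ the margins are determined by $x$, and we identify an equilibrium with its capacities.

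Suppose that loads are points and that $Q_i=\{q\}$ for all $i$. Then (1) and (4) are the optimality conditions of the linear program

$$\min_{x,y,r\ge0}\ \sum_iI_ix_i+\sum_sq_s\sum_{h\in H_s}\Bigl(\sum_ic_iy_{ih}+vr_h\Bigr)\quad\text{s.t.}\quad \sum_iy_{ih}+r_h\ge d_h,\quad y_{ih}\le a_{ih}x_i, \tag{5}$$

in which the load constraint of block $h\in H_s$ has multiplier $q_sp_h$. This equivalence is classical. For general risk sets we have the following upper bound, proved in Appendix A.

**Proposition 2 (Existence).** *Every system has a rational equilibrium, and the problem of finding one belongs to PPAD.*

## 3. A Risk-averse Market with Firm Supply (RiskM-F)

If all technologies are firm, the cumulative capacity $K_j=x_1+\dots+x_j$ is the same in every block. By (2), the margin of technology $i$ then depends only on $K_i,\dots,K_n$. Let $G(k)\in\mathbb R^S$ be the vector of load duration curves,

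$$G_s(k)=\sum_{h\in H_s}(1-F_h(k)).$$

**Theorem 1 (The risk-averse investment rule).** *Let all technologies be firm and $\sigma>0$. For $i=n,n-1,\dots,1$, define*

$$R_i(k):=\rho_i\Bigl(\sum_{j=i}^n(c_{j+1}-c_j)\,G\bigl(\max\{k,l_{i+1},\dots,l_j\}\bigr)\Bigr),\qquad l_i:=\min\{k\ge0:\ R_i(k)\le I_i\},$$

*where the maximum equals $k$ for $j=i$. Put $m_i=\max\{0,l_1,\dots,l_{i-1}\}$. The following capacities are an equilibrium, and they can be computed exactly in polynomial time.*

| Rule | $x_i$ | applies if |
|---|---|---|
| 1 | $l_i-m_i$ | $l_i>m_i$ |
| 2 | $0$ | $l_i\le m_i$ |

*The equilibrium is unique for almost every vector of investment costs. It is unique for every such vector if the marginal costs are distinct and the load intervals together cover $[0,\max_hd_h+\sigma]$.*

Appendix B contains the proof. The rule extends the classical screening curves to investors who weight the scenarios differently from one another. Risk aversion alone therefore causes neither multiplicity nor computational difficulty.

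## 4. A Risk-averse Market with Uncertain Supply (RiskM-U)

We now let availability vary across blocks, as it does for wind and solar plants. The next theorem is our main result.

**Theorem 2 (Risk-averse markets encode two-player games).** *Fix any risk set $Q$ with more than one point, and give it to every investor. From an $N\times N$ bimatrix game with payoffs in $[0,1]$ and $N\ge2$, one can construct in polynomial time a system with $2N$ technologies, zero marginal costs, $v=1$ and point loads, such that:*

1. *The equilibria of the system are in one-to-one correspondence with the Nash equilibria of the game. The capacities determine the row player's strategy.*
2. *For $\varepsilon=C/N^2$, where $C>0$ depends only on $Q$, every $\varepsilon$-equilibrium yields in polynomial time a $(1/N)$-well-supported Nash equilibrium.*
3. *The same is true of every equilibrium of the system obtained by setting $\sigma=\varepsilon$.*

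A pair of mixed strategies is *$\eta$-well-supported* if every action in use is within $\eta$ of a best response. Appendix C contains the proof. The idea of matching market equilibria with those of a bimatrix game goes back to Codenotti et al. (2006), who did so for Leontief exchange economies.

Our construction uses pairs of technologies that compete for one fixed load, so that one grows exactly as the other shrinks. This substitution changes the supply in other blocks according to a matrix $A$. The prices in those blocks change the relative profitability of the two technologies according to a matrix $B$. Under risk neutrality $A=B$, and the market is a zero-sum game. If the two technologies are exposed to different scenarios, their investors use different probabilities, and $A$ and $B$ can be chosen independently.

**Corollary 1 (Dichotomy).** *Fix a risk set $Q$ common to all investors, and consider point loads.*

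1. *If $Q$ is a single point, an equilibrium can be computed in polynomial time.*
2. *Otherwise, computing an equilibrium is PPAD-complete. No algorithm finds an $\varepsilon$-equilibrium in time polynomial in the input size and $1/\varepsilon$, unless every problem in PPAD is solvable in polynomial time.*

*The PPAD-completeness in part 2 also holds for systems with $\sigma>0$.*

*Proof.* Part 1 follows from (5). Finding a $(1/N)$-well-supported Nash equilibrium of an $N\times N$ game with payoffs in $[0,1]$ is PPAD-hard (Chen et al. 2009). The remaining claims follow from Theorem 2 and Proposition 2. ∎

Part 2 applies, in particular, to two equally likely scenarios and the mean–CVaR measure with any fixed $\beta>0$.

**Corollary 2 (Multiplicity).** *Under the hypothesis of Theorem 2, deciding whether the equilibrium is unique is coNP-hard. A system with $2N$ technologies can have exactly $2^N-1$ equilibria, all with different capacities.*

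*Proof.* It is NP-hard to decide whether a square bimatrix game has more than one Nash equilibrium (Gilboa and Zemel 1989, Conitzer and Sandholm 2008). The game in which both payoff matrices are the identity has exactly one equilibrium for each nonempty support. Apply part 1 of Theorem 2. ∎

### 4.1. Example 1

One wind farm is enough to destroy the uniqueness in Theorem 1. Consider two equally likely scenarios and mean–CVaR investors with $\alpha=1/2$ and $\beta=1/3$. Each investor thus puts weight $2/3$ on its worse scenario. A firm plant costs 100 per unit of capacity and a wind farm costs 35. Marginal costs are zero and $v=120$.

*Table 1. Example 1: Data.*

| Block | Scenario | Load | Wind availability |
|---|---|---|---|
| a | 1 | 100 | 1 |
| b | 2 | 75 | 1/2 |
| c | 2 | 200 | 0 |

*Table 2. Example 1: Results. Cost is investment plus expected curtailment cost.*

| Market | Firm | Wind | Prices (a, b, c) | Unit values (firm, wind) | Cost | Gap |
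|---|---|---|---|---|---|---|
| NeuM | 50 | 50 | 60, 20, 120 | 100, 35 | 15750 | – |
| RiskM-U | 100 | 0 | 90, 0, 120 | 100, 30 | 16000 | 1.6% |
| RiskM-U | 50 | 50 | 75, 30, 120 | 100, 35 | 15750 | 0% |
| RiskM-U | 0 | 100 | 22.5, 120, 120 | 95, 35 | 17000 | 7.9% |

Replacing firm capacity by wind leaves block a balanced but makes block b tighter. Near the mixed equilibrium, a higher price in block b favors wind, because scenario 2 is the one that the wind investor fears. The substitution therefore reinforces itself. All three equilibria persist for small $\sigma>0$ and under small changes in the investment costs.

## 5. A Price-consistent Contract Market (RiskM-VB): The Role of Hedging

Suppose that investors can trade contracts with given payoff vectors $z^1,\dots,z^M\in\mathbb Q^S$, such as weather derivatives. As in Morales and Pineda (2015), a risk-neutral virtual bidder can take any position. The contract market is then *price consistent*: contract $k$ trades at its expected payoff $P\cdot z^k$.

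**Corollary 3 (One missing contract).** *Fix the scenario probabilities, the contracts and a common mean–CVaR measure, and consider point loads. If $\mathbf 1,z^1,\dots,z^M$ span $\mathbb R^S$, an equilibrium can be computed in polynomial time. Otherwise, computing one is PPAD-complete.*

*Proof.* By linear programming duality, an investor who hedges optimally values a payoff $z$ at

$$\max_{\theta}\ \min_{q\in Q}\Bigl\{q\cdot z+\sum_k\theta_k(q-P)\cdot z^k\Bigr\}=\min_{q\in\widetilde Q}q\cdot z,$$

where $\widetilde Q=\{q\in Q:\ q\cdot z^k=P\cdot z^k\text{ for all }k\}$. The virtual bidder absorbs the net positions. Hence the market is that of Definition 2 with risk set $\widetilde Q$. Since $P$ satisfies the inequalities in (3) strictly, $\widetilde Q$ is a single point exactly when the vectors span $\mathbb R^S$. Apply Corollary 1. ∎

That trading shrinks the effective risk set is a familiar fact (Ralph and Smeers 2015). The corollary shows that, in the worst case, shrinking it brings no tractability until a single point is left.

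## 6. A Risk-averse Market with One Diversified Investor (RiskM-D)

Many applied models use one representative investor, who takes prices as given and maximizes

$$\rho(\Pi)-\sum_iI_ix_i,\qquad \Pi=\sum_ix_i\pi_i .$$

By the subgradient optimality condition, (4) is replaced by the existence of a vector $q$ such that

$$q\in\arg\min_{q'\in Q}q'\cdot\Pi,\qquad q\cdot\pi_i\le I_i\ \text{ for all }i,\ \text{ with equality if }x_i>0. \tag{6}$$

All technologies are now valued with the same probabilities, so the construction of Theorem 2 no longer applies. The problem is nevertheless hard when the number of scenarios may grow.

**Theorem 3 (A representative investor).** *Fix $\beta\in(0,1)$ and $\alpha=1/2$. Computing an equilibrium with one mean–CVaR investor is PPAD-hard. This holds for systems with point loads and zero marginal costs that are guaranteed to have a rational equilibrium.*

Appendix D contains the proof. A small technology can push down the price in a block where the investor sells a large amount of energy. That scenario then becomes a bad one and gains weight, which changes the value of other technologies.

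## 7. Conclusions

The difficulty of computing risk-averse investment equilibria is intrinsic to the problem. With firm supply and one investor per technology, the merit order arranges the zero-profit conditions in a triangular system, which has an explicit and generically unique solution. With uncertain supply, any amount of untraded risk aversion lets the market encode arbitrary two-player games. Unless PPAD is easy, no decomposition method or convex reformulation can solve all these models in polynomial time. Certifying that a computed equilibrium is the only one is hard as well.

These are worst-case statements, and two cases remain open. Our reductions use many weather-dependent technologies, and we do not know the complexity when only a few of them accompany many firm ones. Also, the contracts in Corollary 3 have exogenous payoffs. Specific families of contracts written on the spot price need a separate analysis.

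## Appendix A. Proof of Proposition 2

We use the following theorem of Etessami and Yannakakis (2010). Let a map from a rational box to itself be given by a circuit with rational constants and gates for addition, maximum, minimum and multiplication by rational constants. Then the map has a rational fixed point, and finding one is in PPAD.

Each $\rho_i$ has such a circuit. This is clear for a list of vertices. For (3), the formula of Rockafellar and Uryasev (2000) gives

$$\rho_i(z)=(1-\beta)P\cdot z+\beta\max_t\Bigl\{z_t-\alpha^{-1}\sum_sP_s(z_t-z_s)^+\Bigr\}.$$

Write $[u]_0^b=\max\{0,\min\{u,b\}\}$. Choose $X>0$ with $a_{ih}X>d_h+\sigma$ whenever $a_{ih}>0$. For $\sigma>0$, use the map

$$x_i\mapsto[x_i+\rho_i(\pi_i)-I_i]_0^X,$$

with $\pi_i$ given by (2). For $\sigma=0$, compute $\pi_i$ from the prices, and add variables $y_{ih}\in[0,X]$ and $p_h\in[0,v]$ with

$$y_{ih}\mapsto[y_{ih}+p_h-c_i]_0^{a_{ih}x_i},\qquad p_h\mapsto\Bigl[p_h+d_h-\sum_iy_{ih}\Bigr]_0^v .$$

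At a fixed point, $y_{ih}=a_{ih}x_i$ if $p_h>c_i$, and $y_{ih}=0$ if $p_h<c_i$. Moreover, $\sum_iy_{ih}\le d_h$ if $p_h>0$, and $\sum_iy_{ih}\ge d_h$ if $p_h<v$. These facts give (1).

In both cases, $x_i=X$ would force the price to be at most $c_i$ in every block with $a_{ih}>0$. Then $\pi_i=0$, and $x_i$ would not be fixed. So $x_i<X$ at a fixed point, and (4) follows. ∎

## Appendix B. Proof of Theorem 1

The function $R_i$ is continuous, piecewise linear and nonincreasing, and it vanishes for large $k$. Hence $l_i$ exists, and $R_i(l_i)=I_i$ if $l_i>0$. Set $K_0=0$ and consider the relations

$$K_j=\max\{K_{j-1},l_j\}. \tag{7}$$

If (7) holds for all $j>i$, then $K_j=\max\{K_i,l_{i+1},\dots,l_j\}$ for $j\ge i$. By (2),

$$\rho_i(\pi_i)=R_i(K_i). \tag{8}$$

*The rule gives an equilibrium.* It satisfies (7) for all $j$. Since $K_i\ge l_i$, we have $R_i(K_i)\le I_i$. If $x_i>0$, then $K_i=l_i>0$ and equality holds. This is (4).

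*Uniqueness.* Assume that each equation $R_i(k)=I_i$ has at most one solution $k\ge 0$. Take any equilibrium. We prove (7) by downward induction.

Suppose that (7) holds for all $j>i$. By (4) and (8), $K_i\ge l_i$. If $x_i=0$, this gives (7) for $i$. If $x_i>0$, then $I_i=R_i(K_i)\le R_i(l_i)\le I_i$. So $K_i=l_i$, and again (7) holds for $i$.

It remains to check the assumption. The function $R_i$ depends on the investment costs only through $I_{i+1},\dots,I_n$, and it is constant on an interval at only finitely many levels. By Fubini's theorem, the assumption holds for almost every cost vector.

Under the additional hypotheses of the theorem, increasing $k$ within $[0,\max_hd_h+\sigma]$ strictly decreases some coordinate of the term $j=i$ and increases no coordinate of any term. All vectors of $Q_i$ are positive, so $R_i$ is strictly decreasing there. Beyond that interval, $R_i=0<I_i$.

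*Running time.* The argument of $\rho_i$ is affine in $k$ between consecutive points among $0$, $d_h$, $d_h+\sigma$ and $l_{i+1},\dots,l_n$. On each such interval, $R_i$ has polynomially many pieces. Their endpoints are crossings of two vertex functionals or, for (3), of two coordinates. Thus $l_i$ is found with polynomially many arithmetic operations.

Each $l_i$ is either zero or is determined by the piece of $R_i$ immediately to its left, which has nonzero slope. That piece gives a linear equation in $l_i,\dots,l_n$ whose coefficients have size polynomial in the input. So $(l_i)$ solves a nonsingular triangular system of polynomial size, and all the numbers involved have polynomial length. ∎

## Appendix C. Proof of Theorem 2

**Step 1: Constants that depend only on $Q$.** Take distinct vertices $q,q'$ of $Q$. They are not proportional, so we may label the scenarios so that

$$\gamma:=q_2/q_1>q'_2/q'_1=:\kappa\gamma,\qquad 0<\kappa<1 .$$

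Let $w=\min\{q_1,q_1'\}$.

A vertex is the unique minimizer over $Q$ of some rational linear function. Adding a constant to all coefficients, or scaling them by a positive factor, preserves the minimizer. Hence there are $e,e'\in[0,1]^S$ and $\delta\in(0,1]$ such that

$$\rho(e+z)=q\cdot(e+z),\qquad\rho(e'+z)=q'\cdot(e'+z)\qquad\text{for all }z\in[0,\delta]^S. \tag{9}$$

**Step 2: The system.** Let $U$ and $V$ be the payoff matrices of the row and column players. Define, entrywise,

$$A=3-V,\qquad B=3+U,\qquad b'=\frac{B-A}{1-\kappa},\qquad b=A+b'.$$

The entries of $A$ lie in $[2,3]$ and those of $B$ in $[3,4]$. The entries of $b$ and $b'$ lie in $[0,\bar b]$, where $\bar b=3+2/(1-\kappa)$. The essential identities are

$$b-b'=A,\qquad b-\kappa b'=B. \tag{10}$$

Put $\mu=\delta/(8N\bar b\max\{1,\gamma\})$. For each row $i$ there are two technologies, $i$ and $i'$, with capacities $x_i$ and $x_i'$. Their investment costs are

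$$I_i=q\cdot e+q_1(\delta/2+\gamma\mu),\qquad I_i'=q'\cdot e'+q_1'\delta/2 .$$

The blocks are as follows.

| Block | Scenario | Availability of $i$ | Availability of $i'$ | Load |
|---|---|---|---|---|
| Scarcity block, one per scenario $s$ | $s$ | $e_s$ | $e'_s$ | $2N+1$ |
| Link block, one per row $j$ | 1 | $\delta\mathbf 1\{i=j\}$ | $\delta\mathbf 1\{i=j\}$ | $\delta$ |
| Main block, one per column $h$ | 2 | $\mu b_{ih}$ | $\mu b'_{ih}$ | $\mu(1+\sum_jb'_{jh})$ |

Let $u_i\in[0,1]$ be the link prices and $p_h\in[0,1]$ the main prices. Define

$$\varphi_i=\delta(u_i-\tfrac12)+\gamma\mu\bigl((bp)_i-1\bigr),\qquad\varphi_i'=\delta(u_i-\tfrac12)+\kappa\gamma\mu\,(b'p)_i .$$

In each expression the second term is at most $\delta/8$ in absolute value. Since $q,q'\in Q$ and the scarcity prices are at most 1,

$$\rho(\pi_i)-I_i\le q_1\varphi_i,\qquad\rho(\pi_{i'})-I'_i\le q'_1\varphi'_i. \tag{11}$$

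The link and main blocks contribute at most $\delta$ to the margin in each scenario. So, by (9), both relations in (11) are equalities when all scarcity prices equal 1. Finally, (10) gives

$$\varphi_i-\varphi_i'=\gamma\mu\bigl((Bp)_i-1\bigr). \tag{12}$$

**Step 3: Structure of an approximate equilibrium.** Let $0\le\eta\le1/10$ and $\varepsilon=\eta\mu\min\{1,w\gamma\}/2$. In particular, $\varepsilon\le w\delta/160$. An $\varepsilon$-equilibrium has the following two properties, and we use no others.

- **(M)** A block with positive price has supply at most its load plus $\varepsilon$. A block with price below 1 has supply at least its load minus $\varepsilon$. Here supply means available capacity.
- **(Z)** The value of each technology exceeds its cost by at most $\varepsilon$. If the technology is built, its value falls short of its cost by at most $\varepsilon$.

Suppose that $u_i=0$. Then $\varphi_i,\varphi_i'\le-3\delta/8$, so (11) and (Z) give $x_i=x_i'=0$. But then (M) forces $u_i=1$, a contradiction. Hence $u_i>0$, and (M) gives $x_i+x_i'\le1+\varepsilon/\delta\le2$.

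The supply in each scarcity block is therefore at most $2N$, so its price is 1. Thus (11) holds with equality.

If $u_i=1$, then $\varphi_i'\ge\delta/2$, which contradicts (Z). So $0<u_i<1$, and

$$|x_i+x_i'-1|\le\varepsilon/\delta. \tag{13}$$

By (10), supply minus load in main block $h$ equals

$$\mu\Bigl[(A^\top x)_h-1+\sum_ib'_{ih}(x_i+x_i'-1)\Bigr].$$

By (13), the last sum is at most $N\bar b\varepsilon/\delta\le\varepsilon/\mu$ in absolute value. Since $2\varepsilon/\mu\le\eta$, property (M) yields

$$p_h>0\Rightarrow(A^\top x)_h\le1+\eta,\qquad p_h<1\Rightarrow(A^\top x)_h\ge1-\eta. \tag{14}$$

Since $2\varepsilon/(w\gamma\mu)\le\eta$, property (Z) and (12) yield

$$x_i>0\Rightarrow(Bp)_i\ge1-\eta,\qquad x_i'>0\Rightarrow(Bp)_i\le1+\eta. \tag{15}$$

Suppose that $x_i'=0$. Then $x_i>0.9$ by (13), so $(A^\top x)_h>1.8$ for every $h$. By (14) we get $p=0$, which contradicts the first implication in (15).

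Hence every $x_i'$ is positive. It follows that $(Bp)_i\le1+\eta$ for all $i$, and so $p_h\le(1+\eta)/3<1$ for all $h$. We have proved

$$\begin{aligned}&(Bp)_i\le1+\eta\ \text{ for all }i,&&(Bp)_i\ge1-\eta\ \text{ if }x_i>0,\\&(A^\top x)_h\ge1-\eta\ \text{ for all }h,&&(A^\top x)_h\le1+\eta\ \text{ if }p_h>0.\end{aligned} \tag{16}$$

**Step 4: Parts 2 and 3.** By (16), $\|x\|_1\ge(1-\eta)/3$. Some $x_i$ is therefore positive, and then $\|p\|_1\ge(1-\eta)/4$.

Consider the mixed strategies $x/\|x\|_1$ and $p/\|p\|_1$. The row player maximizes $B$ and the column player minimizes $A$. By (16), every action in use is within $8\eta/(1-\eta)\le9\eta$ of a best response. Taking $\eta=1/(9N)$ gives $\varepsilon=C/N^2$ and proves part 2.

For part 3, replace the price in each block by its average over the load in that block. Marginal costs are zero, so the margins do not change and (Z) holds. Every load lies in $[d_h,d_h+\varepsilon]$, so (1) gives (M). Step 3 therefore applies.

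**Step 5: Part 1.** For $\eta=0$, system (16) with $x,p\ge0$ is the complementarity form of the game (Lemke and Howson 1964). Normalization maps its solutions bijectively onto the Nash equilibria. The inverse map sends a Nash equilibrium $(\xi,\psi)$ to

$$x=\frac{\xi}{\min_h(A^\top\xi)_h},\qquad p=\frac{\psi}{\max_i(B\psi)_i}.$$

By Step 3, every market equilibrium gives a solution $(x,p)$ of this system. The solution determines the rest of the equilibrium: $x_i'=1-x_i$, the scarcity prices are 1, and $u_i$ is fixed by $\varphi_i'=0$.

Conversely, let $(x,p)$ be a solution. Then $x_i\le1/2$ and $p_h\le1/3$. Define the other quantities as just described, which gives $x_i'>0$ and $u_i\in[3/8,1/2]$. The scarcity and link blocks clear. The main blocks clear by (16). Condition (4) holds for $i'$ because $\varphi_i'=0$, and for $i$ by (12) and (16). ∎

## Appendix D. Proof of Theorem 3

A *threshold game* consists of sets $\mathcal N_1,\dots,\mathcal N_N\subseteq\{1,\dots,N\}$ and a rational $t\in(0,1)$. A solution is a vector $y\in[0,1]^N$ such that $y_i=1$ if $\sum_{j\in\mathcal N_i}y_j<t$, and $y_i=0$ if this sum exceeds $t$.

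Finding a solution is PPAD-hard, even approximately (Papadimitriou and Peng 2021). A rational solution exists by the fixed-point theorem in Appendix A, applied to $y_i\mapsto[y_i+t-\sum_{j\in\mathcal N_i}y_j]_0^1$.

**The system.** Put

$$m=\frac{1-\beta}4,\qquad\bar P=\frac m{4N},\qquad\lambda=\frac m8,\qquad\delta=\frac\lambda2,\qquad\zeta=\frac{\beta\bar P}2 .$$

Scenarios $1,\dots,N$ each have probability $\bar P$. Scenario $*$ has probability $1/4$. Scenario $0$ has the remaining probability $P_0>1/2$. The bounds in (3) read $|q_s-P_s|\le\beta P_s$, so $q_*\ge m$.

There is a base technology $0$ of cost $m/2$. For each $i$ there are technologies $i$ and $i'$, of costs $m/2$ and $m/2+\bar P$. Marginal costs are zero and $v=1$. Availabilities not listed below are zero.

| Block | Scenario | Availabilities | Load |
|---|---|---|---|
| Base | $*$ | $1$ for technology $0$ | $1$ |
| Link $i$ | $*$ | $1$ for $i$ and $i'$ | $\delta$ |
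| Reference | $0$ | $\lambda$ for technology $0$ | $2$ |
| Signal $i$ | $i$ | $2\lambda$ for technology $0$; $\zeta$ for each $j\in\mathcal N_i$ | $2\lambda+\zeta\delta t$ |
| Scarcity $i$ | $i$ | $1$ for $i'$ | $2$ |

Let $u_i$ be the link prices and $p_i$ the signal prices. Under $q$, one unit of technology $i$ earns from the signal blocks

$$w_i=\zeta\sum_{k:\,i\in\mathcal N_k}q_kp_k\in[0,\zeta].$$

**Every equilibrium gives a solution.** Outside the base block, technology $0$ earns at most $2\lambda=m/4$. A base price of 0 would imply $x_0=0$ and hence a base price of 1. A base price of 1 would make the value of technology $0$ at least $m$, contradicting (6). So the base price is interior, and $x_0=1$.

The same argument applies to link block $i$, because $w_i<m/2$ and $q_i\le2\bar P<m/2+\bar P$. It gives $x_i+x_i'=\delta$. Consequently the reference and scarcity prices are 1, and

$$\Pi_0=\lambda,\qquad\Pi_i=p_i\Bigl(2\lambda+\zeta\sum_{j\in\mathcal N_i}x_j\Bigr)+x_i' .$$

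Value minus cost for technology $i$ exceeds that for $i'$ by

$$w_i+\bar P-q_i. \tag{17}$$

Every $q\in Q$ satisfies $|q_0-P_0|\le\beta(1-P_0)<\beta P_0$. Probability can therefore always be moved to or from scenario $0$. It follows that $q$ minimizes $q\cdot\Pi$ exactly when $q_s$ is at its lower bound whenever $\Pi_s>\Pi_0$, and at its upper bound whenever $\Pi_s<\Pi_0$.

Put $y_i=x_i/\delta$.

- If $\sum_{j\in\mathcal N_i}y_j<t$, then $p_i=1$ and $\Pi_i\ge2\lambda>\Pi_0$. So $q_i=(1-\beta)\bar P$ and (17) is positive. Hence $x_i'=0$ and $y_i=1$.
- If $\sum_{j\in\mathcal N_i}y_j>t$, then $p_i=0$ and $\Pi_i\le\delta<\Pi_0$. So $q_i=(1+\beta)\bar P$ and (17) is at most $\zeta-\beta\bar P<0$. Hence $y_i=0$.

Thus $y$ solves the threshold game.

**A rational equilibrium exists.** Let $y$ be a rational solution. Set $x_0=1$, $x_i=\delta y_i$ and $x_i'=\delta-x_i$. Let the reference and scarcity prices be 1.

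Where the sum $\sum_{j\in\mathcal N_i}y_j$ differs from $t$, choose $p_i$ and $q_i$ as in the two cases above. Where it equals $t$, set

$$p_i=\frac{\lambda-x_i'}{2\lambda+\zeta\delta t}\in(0,1),$$

so that $\Pi_i=\Pi_0$, and require $q_i=\bar P+w_i$. These requirements ask for a fixed point of a rational affine map of the box $[(1-\beta)\bar P,(1+\beta)\bar P]^N$ into itself. They therefore have a rational solution. Set $q_*=m$, and let $q_0$ be the remaining probability. Then $q\in Q$.

Choose the base price so that technology $0$ breaks even. Choose $u_i$ so that the more profitable of $i$ and $i'$ breaks even. All these prices lie in $[1/4,1/2]$. In particular $\Pi_*\ge1/4>\Pi_0$, so $q$ minimizes $q\cdot\Pi$. By (17), every technology that is built breaks even, and none earns more than its cost. All blocks clear, so (1) and (6) hold. ∎

## References

Abada I, de Maere d'Aertrycke G, Smeers Y (2017) On the multiplicity of solutions in generation capacity investment models with incomplete markets: A risk-averse stochastic equilibrium approach. *Math. Programming* 165.

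Boiteux M (1960) Peak-load pricing. *J. Business* 33.

Braverman M, Liu J, Xue E, Zhou C (2026) Hardness of approximate Hylland–Zeckhauser equilibria. arXiv:2606.00951.

Chen X, Deng X, Teng SH (2009) Settling the complexity of computing two-player Nash equilibria. *J. ACM* 56.

Codenotti B, Saberi A, Varadarajan K, Ye Y (2006) Leontief economies encode nonzero sum two-player games. *Proc. SODA*.

Conitzer V, Sandholm T (2008) New complexity results about Nash equilibria. *Games Econom. Behav.* 63.

Dimanchev E, Gabriel SA, Reichenberg L, Korpås M (2024) Consequences of the missing risk market problem for power system emissions. *Energy Econom.* 136.

Dyer M, Stougie L (2006) Computational complexity of stochastic programming problems. *Math. Programming* 106.

Ehrenmann A, Smeers Y (2011) Generation capacity expansion in a risky environment: A stochastic equilibrium analysis. *Oper. Res.* 59.

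Etessami K, Yannakakis M (2010) On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.* 39.

Gérard H, Leclère V, Philpott A (2018) On risk averse competitive equilibrium. *Oper. Res. Lett.* 46.

Gilboa I, Zemel E (1989) Nash and correlated equilibria: Some complexity considerations. *Games Econom. Behav.* 1.

Hanasusanto GA, Kuhn D, Wiesemann W (2016) A comment on "Computational complexity of stochastic programming problems." *Math. Programming* 159.

Höschle H, Le Cadre H, Smeers Y, Papavasiliou A, Belmans R (2018) An ADMM-based method for computing risk-averse equilibrium in capacity markets. *IEEE Trans. Power Systems* 33.

Lemke CE, Howson JT (1964) Equilibrium points of bimatrix games. *J. SIAM* 12.

Mays J, Morton DP, O'Neill RP (2019) Asymmetric risk and fuel neutrality in electricity capacity markets. *Nature Energy* 4.

Morales JM, Pineda S (2015) On the inefficiency of the merit order in forward electricity markets with uncertain supply. arXiv preprint.

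Newbery D (2016) Missing money and missing markets: Reliability, capacity auctions and interconnectors. *Energy Policy* 94.

Papadimitriou C, Peng B (2021) Public goods games in directed networks. *Proc. ACM EC*.

Philpott A, Ferris M, Wets R (2016) Equilibrium, uncertainty and risk in hydro-thermal electricity systems. *Math. Programming* 157.

Ralph D, Smeers Y (2015) Risk trading and endogenous probabilities in investment equilibria. *SIAM J. Optim.* 25.

Rockafellar RT, Uryasev S (2000) Optimization of conditional value-at-risk. *J. Risk* 2.
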